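\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\OO}{\tilde{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tg}{tag}
\DeclareMathOperator{\st}{status}
\newcommand{\Out}{\textsf{out}}
\newcommand{\Deep}{\textsf{deep}}

\title{Change-Making for Every Target at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{all-targets change-making} problem, we are given integer coin values, the largest being $u$, and must find the fewest coins that sum to each of $0,\ldots,t$. Chan and He (ESA'20) solved it in $\OO(t^{4/3})$ time and in $O(u^2\log u+t)$ time. They noted that the $t$ term disappears if the answers are returned in a data structure. Deng, Mao, and Zhong (SODA'23) achieved $\OO(u+t)$ time, which is still near-quadratic in $u$ when all targets are to be covered.

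We show that all targets, with no upper limit, can be solved together in time near-linear in $u$. Our results are:
\begin{itemize}
\item A data structure, built in $\OO(u)$ expected time, that returns the exact answer for any target in $O(\log^2u)$ time. In the same time, we can write down the entire infinite table of answers as $\OO(u)$ arithmetic progressions.
\item A data structure with \emph{constant} query time, built in $O(u^{1+\eps})$ expected time for any fixed $\eps>0$. The previous bound was $O(u^2\log u)$.
\item A deterministic algorithm that lists the answers for $0,\ldots,t$ in $O(u\polylog u+t)$ time. This is optimal once $t$ exceeds $u$ by a polylogarithmic factor.
\end{itemize}
\end{abstract}

\section{Introduction}

The input to the \emph{change-making} problem is a set of positive integer coin values, each available in unlimited supply, together with a target. The goal is to pay the target exactly with as few coins as possible. Let $u$ be the largest coin value. Chan and He~\cite{CH} showed that one target, however large, can be solved in $\OO(u)$ time.\footnote{Polylogarithmic factors are suppressed in $\OO(\cdot)$. We use the word RAM, and assume that $u$ and the targets fit in a word.} This paper shows that the same bound suffices for all targets together.

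\paragraph{All-targets change-making.}
For the problem of solving every target from $0$ to $t$, Chan and He~\cite{CH} gave two algorithms, with running times $\OO(t^{4/3})$ and $O(u^2\log u+t)$. The best bound we know of is $\OO(u+t)$, due to Deng, Mao, and Zhong~\cite{DMZ}. Their algorithm spends $\OO(u)$ time on the targets that need few coins, and then $O(t\log^2u)$ time propagating solutions to the others.

Our first result (Theorem~\ref{thm:explicit}) reduces the cost per target to a constant. It gives a deterministic $O(u\polylog u+t)$-time algorithm, so the $u^2$ in Chan and He's second bound becomes $u$ while the dependence on $t$ stays linear.

\paragraph{All targets, implicitly.}
The $t$ term pays only for writing the output. It is well known that for targets of at least $u^2$, one may always begin with the largest coin. A table of $u^2$ entries therefore answers every target in constant time, and Chan and He~\cite[Section~4]{CH} obtained this \emph{implicit} solution in $O(u^2\log u)$ time. The algorithm of Deng et al.\ does not improve the bound, since the table itself is quadratic. Nor does it help to store only the exceptions to the largest-coin rule, as there may be $\Omega(u^2)$ of them.\footnote{With coins $\{1,m+1,2m\}$, the target $am+k$ needs exactly $k$ coins whenever $0\le a\le k<m$.} We are not aware of any earlier structure with truly subquadratic size and polylogarithmic query time.

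Our main result (Theorem~\ref{thm:main}) is a structure that takes $\OO(u)$ expected time to build and answers any target in $O(\log^2u)$ time. The input may contain $u$ coins, so the preprocessing time is optimal up to logarithmic factors. The construction is Las Vegas: the answers are always correct, and the space and query bounds hold in the worst case. As a consequence, any $t$ consecutive targets, however large, can be solved in $O(u\polylog u+t)$ expected time (Corollary~\ref{cor:ap}).

\paragraph{Constant query time.}
With $O(u^{1+\eps})$ expected preprocessing time, the query time drops to $O(1)$ (Theorem~\ref{thm:const}). This improves Chan and He's implicit solution by almost a factor of $u$, at the same query cost.

\paragraph{Techniques.}
Optimal solutions can be chosen to use only $O(\log u)$ distinct coins, so a large solution repeats some coin many times. Arguments of this kind appear in~\cite{ES,CH,Klein}. We use the lexicographic version of Klein~\cite{Klein} and Deng et al.~\cite{DMZ}, as well as the latter's idea of finding first witnesses under a random order. Advancing by many copies of one item is also the basis of Chan and He's knapsack algorithm~\cite[Section~7]{CH}.

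These ideas let us cover the table of answers by $\OO(u)$ arithmetic progressions. The difficulty is to find the progression that contains a given target, since the progressions may have many different steps. We do this by scaling: the progression found for a rounded query tells us where to look for the less rounded one. To make the scales fit together, we choose among coins by random shifts, as in Miller, Peng, and Xu~\cite{MPX}, and process them by priority, as in Cohen's least-element lists~\cite{Cohen}. The preprocessing time also depends on a sumset estimate (Lemma~\ref{lem:thick}), proved by a double count in the manner of Ruzsa's triangle inequality~\cite{TV}.

\section{Preliminaries}

Let $V\subseteq\{1,\ldots,u\}$ be the set of coin values, with $u\in V$ and $u\ge2$, and let $V_0=V\cup\{0\}$. For an integer $j$, let $D[j]$ be the fewest coins from $V$ that sum to $j$. If there is no way to pay $j$, then $D[j]=\infty$, and otherwise $j$ is \emph{feasible}.

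\begin{problem}[\textsc{Implicit All-Targets Change-Making}]
Preprocess $V$ so that $D[j]$ can be returned quickly for any query $j$.
\end{problem}

\begin{fact}[folklore; see {\cite[Lemma~4.1]{CH}}]\label{fact:large}
If $j\ge u^2$, then $D[j]=D[j-u]+1$.
\end{fact}

\paragraph{A planar view.}
Let $B_c=\{j:D[j]\le c\}$, a subset of $[0,cu]$, and let
\[
\Gamma=\{(j,c)\in\ZZ^2: D[j]\le c\}.
\]
The point $(j,c)$ lies in \emph{column} $j$ and \emph{row} $c$. Write $\hat v=(v,1)$ for $v\in V_0$; in particular, $\hat0=(0,1)$. For a multiset $x$ over $V_0$, let $\hat x$ be the sum of the corresponding vectors. Then $\Gamma$ is the set of all $\hat x$, so it is closed under addition. Write $y\preceq y'$ if $y'-y\in\Gamma$. We will constantly use the fact that $y\in\Gamma$ and $y\preceq y'$ imply $y'\in\Gamma$.

\paragraph{Canonical multisets.}
Fix a linear order on $V_0$. Of two multisets of equal size, the \emph{earlier} is the one with more copies of the first value on which they differ. Adding the same multiset to both preserves this comparison. Let $Z$ be a set of points in a common row. The \emph{canonical multiset} of a point $y\in Z+\Gamma$, relative to $Z$, is the earliest $x$ with $y-\hat x\in Z$.

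Fix a power of two $\sigma=O(\log u)$ such that $2^s\le(s+1)(su+1)$ implies $s\le\sigma$. The following lemma is essentially from~\cite{Klein,DMZ}.

\begin{lemma}\label{lem:canon}
Let $x$ be the canonical multiset of $y=z+\hat x$, where $z\in Z$.
\begin{enumerate}
\item[(i)] Every sub-multiset $x'$ of $x$ is the canonical multiset of $z+\hat x'$.
\item[(ii)] There are at most $\sigma$ distinct values in $x$.
\item[(iii)] If $x$ is nonempty, its first value is the first $v$ with $y-\hat v\in Z+\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), an earlier multiset for $z+\hat x'$ could replace $x'$ inside $x$. For (ii), suppose there are $s$ distinct values. By (i), their $2^s$ subsets give distinct points of $[0,su]\times[0,s]$. For (iii), some multiset for $y$ contains $v$, and none contains a value before $v$.
\end{proof}

The \emph{canonical solution} of a feasible target $j$ is the canonical multiset of $(j,D[j])$ relative to $\{(0,0)\}$. It contains no zeros. Its sub-multisets are optimal for their sums, so by (i) they are canonical solutions too.

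Let $N_G(c)$ be the number of multiples of $G$ in $B_c$.

\begin{lemma}\label{lem:growth}
For all integers $c$ and $G\ge1$, we have $N_G(c)-N_G(c-G)\le3\sigma u$.
\end{lemma}
\begin{proof}
For $c\ge0$ we have $N_G(c)\le cu/G+1$, so we may assume $c\ge2G$. Let $X$ be the set of multiples $j$ of $G$ with $c-G<D[j]\le c$. Consider the triples $(j,v,i)$ such that $j\in X$, $i\ge0$, and the canonical solution of $j$ has more than $iG$ copies of $v$. Each $j\in X$ is in at least $D[j]/G\ge c/(2G)$ triples.

Map such a triple to $(j',v)$ with $j'=j-iGv$. Then $j'$ is a multiple of $G$ in $B_c$, and its canonical solution contains $v$. The map is injective, because $D[j']+iG\in(c-G,c]$ determines $i$. Hence $|X|\cdot c/(2G)\le\sigma(cu/G+1)$, which gives $|X|\le\sigma(2u+1)$.
\end{proof}

\paragraph{Convolution and witnesses.}
We use two known algorithms. A \emph{witness} for entry $j$ of the Boolean convolution of arrays $A$ and $A'$ is an index $i$ with $A[i]=A'[j-i]=1$.

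\begin{lemma}[{\cite[Section~5.3]{DMZ}}]\label{lem:dmz}
Given $\polylog N$ Boolean convolutions of arrays of length $N$, one can compute, deterministically in $\OO(N)$ time, a single order of the indices and the first witness in that order of every nonzero entry.
\end{lemma}

\begin{lemma}[{\cite{BFN}}]\label{lem:sparse}
Given nonempty $X,Y\subseteq\{0,\ldots,N\}$, the sumset $X+Y$ can be computed deterministically in $O(|X+Y|\polylog N)$ time.
\end{lemma}

The next lemma is standard group testing.

\begin{lemma}\label{lem:list}
Suppose each $p$ in a set $P$ has an unknown set $A(p)\subseteq V_0$. A \emph{test} with $T\subseteq V_0$ reports all $p$ for which $A(p)\cap T\neq\emptyset$. Let $\lambda=O(\log u)$. With $\polylog u$ tests and $\OO(|P|+u)$ further time, we can, for every $p$, either list $A(p)$ or correctly declare that $|A(p)|>\lambda$.
\end{lemma}
\begin{proof}
Take the first $\lambda\lceil\log_2u\rceil+1$ primes. Any element of $V_0$ is separated from any $\lambda$ others modulo one of them. For each residue class of each prime and each bit position, test the elements of the class with that bit $0$, and separately those with that bit $1$. A class contains exactly one element of $A(p)$ iff exactly one test is positive at every position, and then we can read off the element.

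Let $F$ be the set of elements so found. Accept $F$ if $|F|\le\lambda$ and every class that meets $A(p)$ also meets $F$. By the separation property, an accepted $F$ equals $A(p)$, and $F$ is accepted whenever $|A(p)|\le\lambda$.
\end{proof}

\paragraph{Random shifts.}
By \emph{random shifts} we mean independent integers $E_v\ge0$, for $v\in V_0$, with $\Pr[E_v\ge e]=2^{-e}$. We need the following version of an observation in~\cite{MPX}.

\begin{lemma}\label{lem:shift}
Fix at most $K=u^{O(1)}$ integer-valued functions, each defined on a nonempty subset of $V_0$. There is $\lambda=O(\log u)$, depending only on $u$ and $K$, such that the following holds with probability at least $1/2$. All shifts are at most $\lambda$, and for each of the functions $s$, at most $\lambda$ values $v$ satisfy $s(v)+E_v\ge\max_w(s(w)+E_w)-1$.
\end{lemma}
\begin{proof}
Fix $s$ and an integer $\tau$, and condition on the set $T=\{v:s(v)+E_v\ge\tau\}$. Each member of $T$ independently reaches $\tau+2$ with probability at least $1/4$. So the probability that $|T|>\lambda$ and the maximum is $\tau+1$ is at most $(3/4)^\lambda$. When all shifts are at most $\lambda$, the maximum has only $\lambda+1$ possible values. The total failure probability is thus at most $(u+1)2^{-\lambda}+K(\lambda+1)(3/4)^\lambda$.
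\end{proof}

\section{$O(u\polylog u+t)$ Algorithm}\label{sec:explicit}

We begin with the explicit version of the problem. We may assume $u\le t\le u^2$, by discarding useless coins and using Fact~\ref{fact:large}.

\paragraph{Previous algorithm.}
Deng et al.~\cite{DMZ} first find all canonical solutions with few coins. Applying Lemma~\ref{lem:dmz} to the convolutions of $V$ with $B_0,\ldots,B_{\sigma-1}$ gives an order of the coins and, by Lemma~\ref{lem:canon}, all canonical solutions with at most $\sigma$ coins. This takes $\OO(u)$ time. They then extend each solution by each coin that it already contains. A target thus causes $O(\log u)$ extensions, each costing $O(\log u)$ time to copy and compare.

\paragraph{New algorithm.}
We keep the first step, and arrange for the extensions to follow one coin for a long time. The algorithm runs in phases. At the start of a phase we have a number $c\ge\sigma$, the values $D[j]$ for all $j\le t$ with $D[j]\le c$, and the canonical solutions of those with $D[j]=c$. The phase advances $c$ by $\Delta=\lfloor c/\sigma\rfloor$.

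For each of these solutions $x$ and each coin $v$ in $x$, create a \emph{walker}. In step $s=1,\ldots,\Delta$, it represents $x$ together with $s$ more copies of $v$. By Lemma~\ref{lem:growth}, there are $O(\sigma^2u)$ walkers.

Call the most frequent coin of a multiset its \emph{leader}, with ties going to the smaller coin. A walker is started in the first step, if any, in which $v$ is the leader of its multiset. This step can be computed in $O(\sigma)$ time, and $v$ remains the leader afterwards. Two started walkers never represent the same multiset, since the multiset determines $v$ and then $x$.

In step $s$, each started walker that has not been removed visits the sum $j$ of its multiset:
\begin{enumerate}
\item If $j>t$, or $D[j]$ was set before this step, remove the walker.
\item If $D[j]$ is not yet set, set it to $c+s$ and let the walker hold $j$.
\item Otherwise another walker holds $j$. Compare the two multisets, let the walker with the earlier one hold $j$, and remove the other.
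\end{enumerate}

We claim that after step $s$, every $j\le t$ with $D[j]=c+s$ is held by a walker representing its canonical solution $x'$. The leader $v$ of $x'$ occurs at least $(c+s)/\sigma>s$ times. Deleting $s$ copies of $v$ therefore leaves a canonical solution $x$ that still contains $v$. The walker for $(x,v)$ has started by step $s$. Up to that step it represents only canonical solutions with sum at most $t$, so by induction it is never removed. This proves the claim. It follows that all assigned values are correct, and that the walkers left after step $\Delta$ supply the solutions for the next phase.

Each visit either sets a new entry in $O(1)$ time or removes a walker in $O(\sigma)$ time. After $O(\sigma\log u)$ phases and $O(t+\sigma)$ steps we have $c\ge t$, and all entries still unset are $\infty$.

\begin{theorem}\label{thm:explicit}
The values $D[0],\ldots,D[t]$ can be computed deterministically in $O(u\polylog u+t)$ time.
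\end{theorem}

\section{A Multiple-Source Subroutine}\label{sec:multi}

The data structure needs to know, for many points at once, which coins can be subtracted many times without leaving $\Gamma$. This section provides the test that we will use for that purpose.

From now on, assume that some coin $o$ is odd; otherwise, divide all coins and targets by a common power of two. Put $\omega=\hat0+\hat o=(o,2)$. All rows considered are at most $u^{O(1)}$, and $G$ always denotes a power of two. For a multiple $c$ of $G$, define
\[
Q_G(c)=\{y\in\Gamma\cap G\ZZ^2:\ y\text{ is in row }c\text{ and }y-2G\omega\notin\Gamma\}.
\]
Adding $2G\omega$ maps row $c-4G$ of $\Gamma\cap G\ZZ^2$ injectively into row $c$, and misses exactly $Q_G(c)$. Lemma~\ref{lem:growth} therefore gives
\begin{equation}\label{eq:Q}
|Q_G(c)|=N_G(c)-N_G(c-4G)\le12\sigma u.
\end{equation}

\paragraph{A sumset estimate.}
The targets that need exactly $h$ coins may be spread over an interval of length $hu$. We show that adding a few coins to them still produces few sums, regardless of $h$.

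\begin{lemma}\label{lem:thick}
Let $Z\subseteq\{j:D[j]=h\}$ and $1\le m\le u^{O(1)}$. Then $Z+B_m$ contains $O((1+m/G)\,\sigma u\log u)$ multiples of $G$.
\end{lemma}
\begin{proof}
Since $|B_c|\le cu+1$, the sizes of $B_0,B_m,B_{2m},\ldots$ can double only $O(\log u)$ times in succession. So there is $k=O(m\log u)$ with $|B_{k+m}|\le2|B_k|$. We count the pairs $(a,e)$ such that
\[
a\in B_{h+m}\cap G\ZZ,\qquad e\in B_{k+m},\qquad D[a-e]\ge h-k.
\]

Let $a=z+b$ be a multiple of $G$, with $z\in Z$ and $b\in B_m$. For every $b'\in B_k$ we have $D[z-b']\ge h-k$, since $D[z]=h$. So $(a,b+b')$ is counted, and $a$ belongs to at least $|B_k|$ pairs.

Now fix $e$. As $o$ is odd, there is $\beta\in[0,G)$ such that $G$ divides $e+\beta o$. For every multiple $j$ of $G$ in $B_{h-k-G}$, the number $a=j+e+\beta o$ lies in $B_{h+m}\cap G\ZZ$ and has $D[a-e]<h-k$. So $e$ belongs to at most $N_G(h+m)-N_G(h-k-G)$ pairs. By Lemma~\ref{lem:growth}, this is $O((1+(m+k)/G)\sigma u)$. Multiplying by $|B_{k+m}|/|B_k|\le2$ gives the bound.
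\end{proof}

\paragraph{The subroutine.}
We combine this estimate with jumps along a repeated coin.

\begin{lemma}\label{lem:multi}
Let $G\le\delta$ be powers of two, and let $h,c_0$ be multiples of $\delta$ with $0\le h\le c_0\le\delta\polylog u$. Let $R\subseteq V_0$ satisfy $D[hw]=h$ for all nonzero $w\in R$. Suppose that membership in $\Gamma$ can be decided in $\polylog u$ time in rows up to $c_0$. Then we can find
\[
\{p\in Q_G(c_0):\ p-h\hat w\in\Gamma\text{ for some }w\in R\}
\]
in $\OO(u)$ expected time.
\end{lemma}
\begin{proof}
Let $Z=\{h\hat w:w\in R\}$, and let $M_m$ be the part of $Z+\Gamma$ in row $h+m$. Its columns form the set $\{hw:w\in R\}+B_m$. Apply Lemma~\ref{lem:thick} to the nonzero $w$, and use $B_m\subseteq[0,mu]$ for $w=0$. For every power of two $g$, we obtain
\begin{equation}\label{eq:M}
|\{(j,c)\in M_m: g\text{ divides }j\}|=\OO((1+m/g)u).
\end{equation}

\emph{The first $\sigma$ rows.} For $m\le\sigma$, the set $M_m$ has size $\OO(u)$ by~\eqref{eq:M}, and we compute it from $M_{m-1}$ by Lemma~\ref{lem:sparse}. If $c_0-h\le\sigma$, we are done.

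Otherwise, we also compute the canonical multisets of these points relative to $Z$, under an order of our choice. Draw fresh random shifts and order $V_0$ by decreasing shift, breaking ties by value. By Lemma~\ref{lem:canon}, it suffices to find the first element of $A(y)=\{v:y-\hat v\in M_{m-1}\}$ for each $y\in M_m$ with $1\le m\le\sigma$. A test on these sets is one sumset computation, whose output lies in $M_m$. For each $e\le\lambda$, apply Lemma~\ref{lem:list} to the sets $\{v\in A(y):E_v\ge e\}$. By Lemma~\ref{lem:shift}, applied to the zero functions on the sets $A(y)$, with probability at least $1/2$ this lists the elements of largest shift in every $A(y)$. If it does not, we draw new shifts and repeat.

\emph{The remaining rows.} For $m\ge\sigma$, let $\Delta(m)$ be the largest power of two not exceeding $\min\{m/\sigma,\delta\}$, and let $g(m)=\min\{G,\Delta(m)\}$. Starting at $m=\sigma$, repeatedly replace $m$ by $m+\Delta(m)$. The step size divides $\delta$, and doubles only at values $m=\sigma2^i$. So $\Delta(m)$ always divides $m$, and we arrive at $c_0-h$ exactly, after $\polylog u$ steps. We maintain the set
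\[
K_m=\{y\in M_m:\ g(m)\text{ divides the column of }y,\text{ and }y-2G\omega\notin\Gamma\},
\]
along with its canonical multisets. If $g(m)=G$, then $K_m\subseteq Q_G(h+m)$. If not, then $g(m)>m/(2\sigma)$. In either case $|K_m|=\OO(u)$, by~\eqref{eq:Q} or~\eqref{eq:M}.

Let $m'=m+\Delta(m)$ and $y\in K_{m'}$. The canonical multiset of $y$ has some value $v$ at least $m'/\sigma>\Delta(m)$ times. Delete $\Delta(m)$ copies of $v$. What remains still contains $v$, and is the canonical multiset of $y-\Delta(m)\hat v$. This point is in $K_m$, because it is $\preceq y$ and $g(m)$ divides both $g(m')$ and $\Delta(m)$.

To compute $K_{m'}$, we therefore extend each stored multiset by $\Delta(m)$ copies of each of its at most $\sigma$ values. We keep the earliest multiset for each resulting point, and discard the points that violate the definition of $K_{m'}$. This takes $\OO(u)$ time. At the end, we output the points of $K_{c_0-h}$ whose column is divisible by $G$.
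\end{proof}

\section{$\OO(u)$ Algorithm for Implicit All-Targets Change-Making}\label{sec:main}

We now build a structure that decides membership in $\Gamma$ for all rows up to a given bound $C=u^{O(1)}$.

The idea is as follows. Along a line with direction $\hat v$, the set $\Gamma$ is a suffix, so one stored number decides membership on the whole line. We will cover the points of $G\ZZ^2$ near the boundary of $\Gamma$ by $\OO(u)$ lines, for every $G$. To locate a query in $G\ZZ^2$, we round it to $2G\ZZ^2$ and recursively find a line through the rounded point. The query then lies on one of four translates of that line. Along each translate we store which line to use next, and this takes little space if the choice of line is \emph{monotone} under $\preceq$.

\paragraph{Slabs.}
Take $\lambda$ from Lemma~\ref{lem:shift}, with $K$ bounding the number of points of $\Gamma$ in rows up to $2C$. Let $I=\lambda+2$, and let $\kappa$ be the least power of two with $\kappa\ge3(\sigma+1)I$. We tabulate the rows up to $\kappa$ by FFT in $\OO(u)$ time. The remaining rows are divided into \emph{slabs} $(c_0,c_0+\delta]$, where
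\[
\delta=1,2,4,\ldots\qquad\text{and}\qquad c_0=\kappa\delta,\ (\kappa+1)\delta,\ \ldots,\ (2\kappa-1)\delta.
\]
Only $\polylog u$ slabs are needed to reach row $C$. We process them from the bottom up.

Fix one slab. We may assume that membership in rows up to $c_0$ can already be decided in $O(\log u)$ time. Put $\eta=3\delta$ and $H=I\eta$, so that $c_0\ge(\sigma+1)H$. All definitions below refer to this slab, and to points in rows $c_0,\ldots,c_0+\eta$.

\paragraph{Tags.}
Let $W=\{0\}\cup\{w\in V:D[Hw]=H\}$, which we can compute from the lower rows. Every nonzero $w\in W$ satisfies $D[hw]=h$ for all $0\le h\le H$. Draw random shifts $E_w$.

A \emph{tag} is a pair $(w,i)$ with $w\in W$ and $1\le i\le I$. Its \emph{coin} is $w$ and its \emph{score} is $i+E_w$. Tags are ordered by score, with ties broken by coin. The tag \emph{covers} a point $y$ if
\[
y-i\eta\hat w\in\Gamma.
\]
This condition concerns a row at most $c_0$, so we can check it in $O(\log u)$ time. A covered point belongs to $\Gamma$.

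Conversely, every $y=(j,c)\in\Gamma$ is covered by a tag $(w,I)$. Indeed, pad the canonical solution of $j$ with zeros to size $c$. One of its at most $\sigma+1$ values occurs at least $H$ times, and that value is in $W$.

Let $\tg(y)$ be the greatest tag covering $y$. A \emph{contender} of $y$ is the coin of any tag that covers $y$ and whose score is within $1$ of the score of $\tg(y)$. Apply Lemma~\ref{lem:shift} to the functions $s_y(w)=\max\{i:(w,i)\text{ covers }y\}$, which do not depend on the shifts. With probability at least $1/2$,
\begin{equation}\label{eq:good}
\text{all shifts are at most $\lambda$, and every point of $\Gamma$ has at most $\lambda$ contenders.}
\end{equation}
We assume this until the end of the construction.

\begin{lemma}\label{lem:chain}
Along any sequence $y_1\preceq y_2\preceq\cdots$ of points of $\Gamma$, the tag is nondecreasing and takes $O(\lambda^2)$ values.
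\end{lemma}
\begin{proof}
A tag that covers a point covers all later ones, which gives monotonicity. There are $O(\lambda)$ possible scores. Among the points whose tags have a given score, consider the last. It is covered by all of those tags, and distinct tags of equal score have distinct coins. Each of these coins is a contender of the last point, so there are at most $\lambda$ of them.
\end{proof}

\paragraph{Rays.}
For each $G\le\delta$, let $P_G$ be the set of points of $G\ZZ^2$ in rows $c_0,\ldots,c_0+\delta+2G$. These rows are at most $c_0+\eta$. For $p\in Q_G(c_0)$ and a contender $w$ of $p$, call
\[
\{p+sG\hat w:s=0,1,2,\ldots\}\cap P_G
\]
a \emph{$G$-ray} with \emph{direction} $w$. Every ray is contained in $\Gamma$.

\begin{lemma}\label{lem:rays}
There are $\OO(u)$ $G$-rays, and they can be found in $\OO(u)$ expected time. If $y\in P_G\cap\Gamma$ and $y-2G\omega\notin\Gamma$, then $y$ lies on a $G$-ray whose direction is the coin of $\tg(y)$.
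\end{lemma}
\begin{proof}
The count follows from~\eqref{eq:Q} and~\eqref{eq:good}. Every point of $Q_G(c_0)$ is covered by a tag $(w,I)$, so Lemma~\ref{lem:multi} with $h=H$ and $R=W$ finds $Q_G(c_0)$. For each score $\tau$, let $A_\tau(p)$ be the set of coins of the tags that cover $p$ and have score at least $\tau$. We can test these sets against any $T\subseteq V_0$ by calling Lemma~\ref{lem:multi} for each $i\le I$, with $h=i\eta$ and $R=\{w\in T\cap W:i+E_w\ge\tau\}$. Apply Lemma~\ref{lem:list} for every $\tau$. If $\tau$ is the largest score with $A_\tau(p)\ne\emptyset$, then $A_{\tau-1}(p)$ is the set of contenders of $p$, and it is listed.

For the second statement, let $y$ be in row $c$ and let $\tg(y)=(w,i)$. The score $i+E_w$ is at least $I=\lambda+2$, so $i\ge2$. Put $p=y-(c-c_0)\hat w$, a point of $G\ZZ^2$. Since $0\le c-c_0\le\eta$,
\[
p-(i-1)\eta\hat w=(y-i\eta\hat w)+(\eta-c+c_0)\hat w\in\Gamma.
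\]
Thus the tag $(w,i-1)$ covers $p$, and in particular $p\in\Gamma$. As $p\preceq y$, we have $p-2G\omega\notin\Gamma$ and $\tg(p)\le\tg(y)$. So $p\in Q_G(c_0)$, and $w$ is a contender of $p$.
\end{proof}

\paragraph{Rounding.}
For $y\in P_G$, define
\[
\st_G(y)=\begin{cases}
\Out&\text{if }y\notin\Gamma,\\
\Deep&\text{if }y-G\omega\in\Gamma,\\
\tg(y)&\text{otherwise.}
\end{cases}
\]
Place $\Out$ below all tags and $\Deep$ above them. By Lemma~\ref{lem:chain}, along any $\preceq$-increasing sequence the status is nondecreasing and forms $O(\lambda^2)$ runs of equal values. Our goal is to evaluate $\st_1$, which decides membership throughout the slab.

Let $G<\delta$ and $y\in P_G$. The four vectors in $\Xi=\{(0,0),\hat0,\hat o,\omega\}$ are distinct modulo $2$. So there is a unique $\xi\in\Xi$ for which $y^+=y+G\xi$ lies in $2G\ZZ^2$. Then $y^+\in P_{2G}$, and $y\preceq y^+\preceq y+G\omega$. There are three cases:
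\begin{enumerate}
\item If $\st_{2G}(y^+)=\Out$, then $\st_G(y)=\Out$.
\item If $\st_{2G}(y^+)=\Deep$, then $\st_G(y)=\Deep$, since $y^+-2G\omega\preceq y-G\omega$.
\item Otherwise, call $y$ \emph{active}, and call the coin $v$ of $\tg(y^+)$ its \emph{guide}. Here $y-2G\omega\notin\Gamma$, since $y-2G\omega\preceq y^+-2G\omega$.
\end{enumerate}
A \emph{$G$-track} is a line $p-G\xi+2G\hat v\ZZ$, where $\xi\in\Xi$ and there is a $2G$-ray from $p$ with direction $v$. There are $\OO(u)$ such tracks. If $y$ is active with guide $v$, then Lemma~\ref{lem:rays}, applied to $y^+$ and $2G$, shows that
\[
\ell(y)=y+2G\hat v\ZZ
\]
is a $G$-track.

\paragraph{The data structure.}
For $G=\delta$, the set $P_\delta$ has four rows. Only $O(\kappa u)$ of its points $(j,c)$ satisfy $0\le j\le cu$, and we store their statuses in a table. For each $G<\delta$ and each $G$-track, we store the $O(\lambda^2)$ runs of $\st_G$ on the part of the track in $P_G$. The total size is $\OO(u)$.

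To evaluate $\st_G(y)$, we first evaluate $\st_{2G}(y^+)$ recursively. In cases 1 and 2 we are done. In case 3, we look up the track $\ell(y)$ and find the run containing $y$. A track is identified by $v$ and its unique point in a row in $[0,2G)$, so the lookup takes $O(1)$ time by perfect hashing~\cite{FKS}. The search among $\polylog u$ runs takes $O(1)$ time by fusion trees~\cite{FW}. Thus $\st_1$ can be evaluated in $O(\log u)$ time. A query consults only its own slab.

\paragraph{Construction.}
We fill the table for $G=\delta$ row by row. Whether $y-\delta\omega\in\Gamma$ is known from lower rows. If $y$ is not $\Deep$, then by Lemma~\ref{lem:rays} it is in $\Gamma$ iff it lies on a $\delta$-ray. In that case its tag is found by trying the tags whose coins are directions of rays through $y$. Each ray has four points, so the table takes $\OO(u)$ time.

Now let $G<\delta$, and suppose that we can evaluate $\st_{2G}$. For each $G$-track $\ell$, define
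\[
L(\ell)=\{\tg(y):\ y\in\Gamma\text{ is active and }\ell(y)=\ell\}.
\]
By Lemma~\ref{lem:chain}, each list has size $O(\lambda^2)$.

These lists are enough to finish. An active point $y$ is in $\Gamma$ iff some tag in $L(\ell(y))$ covers it, and the greatest such tag is then $\tg(y)$. Together with cases 1 and 2, this decides membership for all of $P_G$. Testing both $y$ and $y-G\omega$, where the latter is in $P_G$ or below row $c_0$, then gives $\st_G(y)$ in $\polylog u$ time. We find the runs on each track by binary search.

It remains to compute the lists. We cannot afford to visit all points on the rays, so we work with intervals.

\begin{lemma}\label{lem:lists}
Given the $G$-rays and the structure for $\st_{2G}$, all lists $L(\ell)$ can be computed in $\OO(u)$ time.
\end{lemma}
\begin{proof}
Process the tags in decreasing order. When we reach the tag $a=(w,i)$, the lists hold exactly their entries greater than $a$. Hence an active point $y\in\Gamma$ has $\tg(y)>a$ iff some tag currently in $L(\ell(y))$ covers $y$. Failing that, $\tg(y)=a$ iff $a$ covers $y$. So we can compare $\tg(y)$ with $a$ in $\polylog u$ time.

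Let $Y$ be the set of active points of $\Gamma$ with tag $a$. By case 3 and Lemma~\ref{lem:rays}, the $G$-rays with direction $w$ cover $Y$. Split each of these rays into its even and odd positions. Each half has step $2G\hat w$, so $\xi$ is constant on it and the points $y^+$ increase under $\preceq$. By binary search, cut each half into the $O(\lambda^2)$ pieces on which $\st_{2G}(y^+)$ is constant. Keep the pieces consisting of active points; each has a single guide. The tag is monotone along a piece, so the piece meets $Y$ in an interval, which two more binary searches find.

We must now add $a$ to the list of every track $\ell(y)$ with $y\in Y$. Group the intervals by their guide $v$. If $v=w$, then each interval lies on one track. Otherwise, $\hat v$ and $\hat w$ are linearly independent, and we write each point as
\[
y=2G(\alpha\hat v+\beta\hat w)
\]
with rational $\alpha,\beta$. Two points with guide $v$ have the same track iff they have the same pair $(\alpha\bmod1,\beta)$. Along one of our intervals, $\alpha$ is fixed and $\beta$ increases in steps of $1$. We therefore group the intervals further by $(\alpha\bmod1,\beta\bmod1)$, and take the union of their $\beta$-ranges by sorting. This enumerates each required track exactly once.

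Each ray is examined for $I$ tags, at a cost of $\polylog u$ each time. The enumeration costs $\polylog u$ per list entry, and there are $\OO(u)$ entries in all.
\end{proof}

\paragraph{Analysis.}
Under~\eqref{eq:good}, a slab has $O(\log u)$ values of $G$, each handled in $\OO(u)$ expected time. We cannot check~\eqref{eq:good} directly, but we do not need to. Correctness used only that the shifts are at most $\lambda$ and that the contenders of the points of $Q_G(c_0)$ are listed in full, and both conditions are checked. We restart the slab with new shifts if either check fails, if a track has too many runs, or if the time exceeds a suitable $\OO(u)$ bound. By Markov's inequality, each attempt succeeds with probability at least $1/4$.

Finally, take $C=u^2$. By Fact~\ref{fact:large}, a query reduces in $O(1)$ time to a target $j<u^2$. Then $D[j]$ is either infinite or less than $u^2$, and we find it by binary search over the rows.

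\begin{theorem}\label{thm:main}
In $\OO(u)$ expected time, we can build a data structure of size $\OO(u)$ that decides whether $D[j]\le c$ in $O(\log u)$ time and returns $D[j]$ in $O(\log^2u)$ time, for any $j$ and $c$.
\end{theorem}

The rays also give a closed form for the whole table.

\begin{corollary}\label{cor:ap}
In $\OO(u)$ expected time, we can partition $\{(j,D[j]):j\text{ feasible}\}$ into $\OO(u)$ finite or infinite arithmetic progressions, each with step $\hat v$ for some $v\in V$. Hence any $t$ consecutive entries of $D$ can be listed in $O(u\polylog u+t)$ expected time.
\end{corollary}
\begin{proof}
The targets $j\ge u^2$ form at most $u$ progressions by Fact~\ref{fact:large}, and the points in rows up to $\kappa$ can be taken singly. Every other point $y=(j,D[j])$ lies in a slab and has $y-\hat0\notin\Gamma$. So $\st_1(y)$ is a tag, and $y$ lies on a $1$-ray whose direction is the coin of that tag. This ray is unique, since rays with equal direction are disjoint; assign $y$ to it. On any ray, the conditions $y-\hat0\notin\Gamma$ and $j<u^2$ hold on a prefix. By Lemma~\ref{lem:chain}, the points assigned to a ray form $O(\lambda^2)$ intervals, which binary search finds.
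\end{proof}

\paragraph{Remark.}
An optimal solution can also be reported in $\polylog u$ time, as a list of coins with multiplicities. The tag of $(j,D[j])$ names a coin that occurs at least $\eta\ge D[j]/\kappa$ times in some optimal solution. We remove $\eta$ copies and repeat. Once at most $\kappa$ coins remain, we use witnesses precomputed by Lemma~\ref{lem:dmz}.

\section{Constant Query Time}

To reach constant query time, we refine the lattice by a large factor in each step and build the search over rows into the same process. Fix a constant $0<\gamma\le1$, and let $b$ be the power of two with $u^\gamma\le b<2u^\gamma$. Let $G_0$ be the least power of $b$ that is at least $u^2$. We first build the structure of Section~\ref{sec:main} with $C=8bG_0=O(u^4)$.

\paragraph{Lines through boundary points.}
Let $\partial_G=\{y\in\Gamma\cap G\ZZ^2:y-G\omega\notin\Gamma\}$. For $y\in G\ZZ^2$ in a row up to $C$, let $\phi_G(y)$ be $\Out$ if $y\notin\Gamma$, and $\Deep$ if $y\in\Gamma\setminus\partial_G$. For $y\in\partial_G$, let $\phi_G(y)$ be $0$ if its row is at most $\kappa G$. Otherwise $y$ lies in a slab with $\delta\ge G$, and we let $\phi_G(y)$ be the coin of its tag there. Two properties follow from Section~\ref{sec:main}.
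\begin{enumerate}
\item[(a)] If $y\in\partial_G$ and $w=\phi_G(y)$, then $y+G\hat w\ZZ$ belongs to a known family of $\OO(u)$ lines. The family consists of the extensions of all $G$-rays and the vertical lines in columns $0,G,\ldots,\kappa uG$.
\item[(b)] Along a progression in $G\ZZ^2$ whose step is a positive multiple of $G\hat v$, with $v\in V_0$, the function $\phi_G$ has $\polylog u$ runs. They can be found in $\polylog u$ time, by binary search within each slab.
\end{enumerate}

\paragraph{The query algorithm.}
We may assume $j<u^2$. We may also assume that $j$ is feasible, by storing the least feasible target in each residue class modulo $u$; these are found by binary search.

For $G=G_0,G_0/b,\ldots,1$, let $\beta_G\in[0,G)$ be such that $G$ divides $j_G=j+\beta_Go$. It can be computed in $O(1)$ time from the inverse of $o$ modulo $G_0$. Let $y_G$ be the lowest point of $\Gamma\cap G\ZZ^2$ in column $j_G$. It exists because $D[j_G]<u^2+G$, and it belongs to $\partial_G$. The answer is the row of $y_1$.

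There are at most $u+1$ possible values of $j_{G_0}$, so we tabulate $y_{G_0}$ and $\phi_{G_0}(y_{G_0})$. It remains to pass from $y_G$ to $y_g$, where $g=G/b$.

Put $\beta=\beta_G-\beta_g$, a multiple of $g$ in $[0,G)$. Subtracting $\beta\hat o$ takes column $j_G$ to column $j_g$. Call a point $y=y_G+sG\hat0$, with $s\ge0$, \emph{low} if
\[
y-\beta\hat o-G\hat0\notin\Gamma.
\]
The point $y_G$ is low, and the low points are those with $s\le s^*$ for some $s^*$. Their rows are below $D[j_g]+2G\le4G_0$. Moreover, every low point is in $\partial_G$, since $y-G\omega\preceq y-\beta\hat o-G\hat0$.

We climb from $y_G$ to the highest low point by finding the base-$b$ digits of $s^*$, most significant first. For each digit position $k$ with $b^kG<4G_0$, we make one \emph{move}, from $y$ to the highest low point among
\[
y+ib^kG\hat0\qquad(0\le i<b).
\]
At the highest low point $y$, we have $y-\beta\hat o\in\Gamma$ and $y-\beta\hat o-G\hat0\notin\Gamma$. One more move then takes us to $y_g$, which is the lowest point of $\Gamma$ among
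\[
y-\beta\hat o-ig\hat0\qquad(0\le i<b).
\]
The whole query makes $O(1/\gamma^2)$ moves, and inspects only rows up to $C$.

\paragraph{Precomputing the moves.}
Each move starts at a point $y\in\partial_G$ for which we know $\phi_G(y)$, and hence a line from (a) through $y$. Its outcome consists of the index $i$ and the value of $\phi_G$ or $\phi_g$ at the new point. Once $G$, $\beta$, and the type of move are fixed, the outcome is determined by the values of $\phi_G$ and $\phi_g$ at $O(b)$ fixed offsets from $y$.

By (b), the outcome therefore changes $\OO(b)$ times along the part of a line in rows $[0,4G_0)$, and all outcomes on that part can be computed in $\OO(b^2)$ time. We store them in a trie on the row number, with fan-out $b$, depth $O(1/\gamma)$, and size $\OO(b^2)$. For each of the $O(1)$ choices of $G$ and type of move, there are $\OO(u)$ lines and $b$ values of $\beta$. The total preprocessing time is $\OO(b^3u)$, and each move takes one hash lookup and $O(1/\gamma)$ further steps. Choosing $\gamma=\min\{\eps/4,1\}$ gives:

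\begin{theorem}\label{thm:const}
For every fixed $\eps>0$, we can build in $O(u^{1+\eps})$ expected time a data structure of size $O(u^{1+\eps})$ that returns $D[j]$ in $O(1)$ time for any $j$.
\end{theorem}

\section{Concluding Remarks}

Up to logarithmic factors, solving every target of a coin system costs no more than solving one. We have not tried to optimize these factors, and the exponent hidden in Theorem~\ref{thm:main} is large. In particular, Theorem~\ref{thm:explicit} does not improve on~\cite{DMZ} when $t=\Theta(u)$, and we do not know whether $O(u\log u+t)$ time is possible.

Two other questions remain open. The first is whether $\OO(u)$ preprocessing time and constant query time can be achieved together. The second is whether Theorem~\ref{thm:main} can be derandomized. The obstacle is that the shifts must satisfy~\eqref{eq:good} at many points that the algorithm never enumerates.

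{\small
\begin{thebibliography}{99}

\bibitem{BFN}
K.~Bringmann, N.~Fischer, and V.~Nakos.
Deterministic and Las Vegas algorithms for sparse nonnegative convolution.
In \emph{Proc.\ SODA}, 2022. arXiv:2107.07625.

\bibitem{CH}
T.~M. Chan and Q.~He.
More on change-making and related problems.
\emph{J. Comput. Syst. Sci.}, 124:159--169, 2022. Preliminary version in ESA 2020. arXiv:2110.02503.

\bibitem{Cohen}
E.~Cohen.
Size-estimation framework with applications to transitive closure and reachability.
\emph{J. Comput. Syst. Sci.}, 55(3):441--453, 1997.

\bibitem{DMZ}
M.~Deng, X.~Mao, and Z.~Zhong.
On problems related to unbounded SubsetSum: A unified combinatorial approach.
In \emph{Proc.\ SODA}, 2023. Section numbers refer to arXiv:2202.13484.

\bibitem{ES}
F.~Eisenbrand and G.~Shmonin.
Carath\'eodory bounds for integer cones.
\emph{Oper. Res. Lett.}, 34(5):564--568, 2006.

\bibitem{FKS}
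M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
\emph{J. ACM}, 31(3):538--544, 1984.

\bibitem{FW}
M.~L. Fredman and D.~E. Willard.
Surpassing the information theoretic bound with fusion trees.
\emph{J. Comput. Syst. Sci.}, 47(3):424--436, 1993.

\bibitem{Klein}
K.-M. Klein.
On the fine-grained complexity of the unbounded SubsetSum and the Frobenius problem.
In \emph{Proc.\ SODA}, 2022.

\bibitem{MPX}
G.~L. Miller, R.~Peng, and S.~C. Xu.
Parallel graph decompositions using random shifts.
In \emph{Proc.\ SPAA}, 2013.

\bibitem{TV}
T.~Tao and V.~Vu.
\emph{Additive Combinatorics}.
Cambridge University Press, 2006.

\end{thebibliography}
}

\end{document}
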